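# Linear-time lattice codes beyond the Blokh–Zyablov exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Polar lattices achieve the capacity of the Gaussian channel with error probability $2^{-N^\beta}$, $\beta<1/2$, and complexity $O(N\log^2N)$. We construct explicit lattices and power-constrained lattice codes with complexity $O(N)$ and exponentially small error, using no shared randomness. As the gap to capacity tends to zero, their error exponent is at least a fraction $0.3835\ldots-o(1)$ of the optimal exponent. The Blokh–Zyablov exponent, the best previous general bound for polynomial-time decoding even without lattice structure, gives the fraction $1/4$. The same improvement holds for every discrete memoryless channel of positive dispersion. We also obtain lattices with linear-time bounded-distance decoding within a constant factor of Minkowski's bound.

## 1. Introduction

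Logarithms are natural, and $Q$ is the standard Gaussian tail function. We consider three problems, each with a gap $\varepsilon$ and a dispersion $V$.

* **Unconstrained lattices** $\Lambda\subset\mathbb R^N$ with noise $\mathcal N(0,\sigma^2I)$. Here $\varepsilon=\frac1N\log\det\Lambda-\frac12\log(2\pi e\sigma^2)$ and $V=\frac12$.
* **The power-constrained Gaussian channel** at rate $C-\varepsilon$. Here $C=\frac12\log(1+\mathsf{SNR})$ and $V=\frac12\big(1-(1+\mathsf{SNR})^{-2}\big)$.
* **A discrete memoryless channel** at rate $C-\varepsilon$. Here $V$ is the least variance of the information density under a capacity-achieving input. We assume $V>0$.

In each case the optimal error exponent, with no limit on complexity, is $(1+o(1))\,\varepsilon^2/(2V)$ as $\varepsilon\to0$ [8, 9].

### 1.1 Previous results

Liu, Yan, Ling and Wu [1] proved that polar lattices achieve capacity in both Gaussian problems. Their error probability is $O(2^{-N^\beta})$ for any $\beta<1/2$, and their complexity is $O(N\log^2N)$. Their explicit shaping scheme uses shared randomness. Later work made polar lattices simultaneously good for quantization [2], still with subexponential error bounds.

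For the power-constrained channel, Vatedka and Kashyap [3] concatenated lattice codes with expander codes. They obtained an exponent of order $\varepsilon^3$, with $O(N^2)$ encoding and $O(N\log^2N)$ decoding.

Without lattice structure, the best general exponent for polynomial-time decoding that I know of is Blokh and Zyablov's improvement [5] of Forney's exponent [4]. Wang and Luo [6], building on Guruswami and Indyk [7], approach it in linear time. It is
$$E_{BZ}(R)=\max_{P_X,\ R\le R_0\le C}\ (R_0-R)\Big(\int_0^{R_0}\frac{dx}{E_L(x,P_X)}\Big)^{-1},$$
where $E_L$ is Gallager's achievable exponent. Since $E_L(C-u,P_X)\le(1+o(1))u^2/(2V)$, the integral is at least $(2V-o(1))/u$ when $R_0=C-u$. Hence
$$E_{BZ}(C-\varepsilon)\le(1+o(1))\max_u\frac{u(\varepsilon-u)}{2V}=\Big(\frac14+o(1)\Big)\frac{\varepsilon^2}{2V}.$$

### 1.2 New results

Define
$$\kappa=\int_{-\infty}^{\infty}\sqrt{Q(t)(1-Q(t))}\,dt .$$
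Numerically $\kappa^{-2}=0.3835\ldots$. That $\kappa^{-2}>1/4$ can be checked by hand. Comparing the Gaussian measures of a square and its inscribed disc gives $(1-2Q(t))^2\ge1-e^{-t^2/2}$. Thus $4Q(1-Q)\le e^{-t^2/2}$, and so $\kappa^{-2}\ge1/\pi$.

Running times count arithmetic operations, including rounding of real channel outputs. *Explicit* means constructible in deterministic time $\mathrm{poly}(N)$ once the channel and $\varepsilon$ are fixed.

In Theorems 1–3, **$a$ is any constant with $0<a<\kappa^{-2}$**. The gap satisfies $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ depends on $a$ and the channel, and $N$ is any sufficiently large integer.

**Theorem 1 (lattices).** There is an explicit lattice $\Lambda\subset\mathbb R^N$ with
$$(\det\Lambda)^{2/N}\le2\pi e\sigma^2\,e^{2\varepsilon}$$
and an $O(N)$-time decoder whose error probability is at most $\exp(-a\varepsilon^2N)$ for every transmitted lattice point.

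**Theorem 2 (power constraint).** For every $\mathsf{SNR}=P/\sigma^2>0$ there is an explicit code of rate at least $\frac12\log(1+\mathsf{SNR})-\varepsilon$ with the following properties.

1. It is a complete set of coset representatives for a pair of nested lattices.
2. Every codeword satisfies $\|x\|^2\le NP$.
3. Encoding and decoding are deterministic and take time $O(N)$.
4. The maximal error probability is at most $\exp\big(-a\,\frac{\varepsilon^2}{2V}N\big)$.

**Theorem 3 (discrete channels).** Every discrete memoryless channel with $V>0$ has explicit codes of rate at least $C-\varepsilon$ with properties 3 and 4.

Larger gaps are covered by the construction for $\varepsilon_0$, so the error is exponentially small at every positive gap.

**Theorem 4 (worst-case noise).** There is an absolute constant $c'>0$ such that, for all large $N$, an explicit lattice $\Gamma\subset\mathbb Z^N$ has an $O(N)$-time decoder that corrects every $z$ with
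$$\|z\|_r\le c'N^{1/r}(\det\Gamma)^{1/N},$$
for every $1\le r<\infty$.

This radius is within a constant factor of Minkowski's bound. The previous gaps for efficiently decodable lattices in $\ell_2$ were $O(\log N)$ [10], $O(\sqrt{\log N})$ [11], and $(\log N)^{\delta+o(1)}$ for any $\delta>0$ [12]. For minimum distance alone, a constant factor was known [13].

**Scope.** The improvement over Blokh–Zyablov is proved for small gaps, not for all rates. As in [3, 6, 7], the hidden constants grow superpolynomially in $1/\varepsilon$. No improvement on the finite-length scaling of polar lattices is claimed.

### 1.3 The idea

We use multilevel concatenation. Each inner block of length $n$ has a hash value, which is revealed in thin layers. Once enough of a block's hash is known to identify it, the block supplies the rest itself. Until then it is an erasure for the outer code of the next layer.

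The Blokh–Zyablov bound lets $n\to\infty$ with $\varepsilon$ fixed. We instead take $n\approx\theta^2/\varepsilon^2$ with $\theta$ *small*. The hash length that a block needs is then nearly Gaussian, with standard deviation $\sqrt{nV}$. The layer $t$ standard deviations above the mean sees erasures with probability about $Q(t)$. Extra redundancy $\theta\sqrt{Q(t)(1-Q(t))}$ gives it exponent $\theta^2/2$ per block. Summing over layers gives gap $\kappa\theta\sqrt{V/n}$ and exponent $\theta^2/(2n)$ per coordinate.

The use of variable-length inner decoding draws on feedback coding [19] and inter-frame coding [20]. The new ingredients are this scaling regime and redundancy profile, the treatment of its tail, and the lattice of Lemma 7.

## 2. Tools from expanders

We use the lossless expanders of Capalbo, Reingold, Vadhan and Wigderson [14].

**Fact.** There is $\beta_0>0$ such that for $0<\beta\le\beta_0$ and $m\ge m_0(\beta)$ there is an explicit bipartite graph with $m$ left vertices and at most $\beta m$ right vertices, with these properties:

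* The left degree $d$ satisfies $12\le d\le1/\beta$, and the right degrees are $O_\beta(1)$.
* Every left set $U$ with $|U|\le\beta^{5/4}m$ has at least $\frac{11}{12}d|U|$ neighbours.

In fact [14] gives $d=O(\log^2(1/\beta))$ and expansion up to size $\Omega(\beta m/d)$; see the parameter comparison in [15]. The normalizations above follow by deleting left vertices, redirecting repeated edges, and copying or splitting right vertices.

Write $A_m$ for the right-by-left adjacency matrix, padded with zero rows when convenient. Put $\gamma=\beta^{4/3}$. Decrease $\beta_0$ so that $\beta_0\le\frac14$ and $7\gamma\le\beta^{5/4}$ for all $\beta\le\beta_0$. Hamming weight is denoted $\mathrm{wt}$. An algorithm whose input violates its promise is stopped at its time bound.

Lemmas 5 and 6 adapt known arguments [7, 16, 17, 18]. We prove them because we need parameters that are uniform in the alphabet.

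**Lemma 5.** Let $v,f$ be vectors over $\mathbb Z/K\mathbb Z$, each of weight at most $\gamma m$. From the nonzero entries of $w=A_mv+f$ one can compute $v'$ with $\mathrm{wt}(v-v')\le\mathrm{wt}(f)/2$ in time $O_\beta(1+\mathrm{wt}(w))$.

*Proof.* Start with $v'=0$. Whenever at least $2d/3$ neighbours of a left vertex $i$ carry the same nonzero value $g$ in $w-A_mv'$, add $g$ to $v'_i$.

Each step lowers $\mathrm{wt}(w-A_mv')$ by at least $d/3$. There are therefore at most $3\,\mathrm{wt}(w)/d\le6\gamma m$ steps. Each step requires re-examining only $O_\beta(1)$ vertices.

At termination $U=\mathrm{supp}(v-v')$ has size at most $7\gamma m$. By expansion, at least $\frac56d|U|$ right vertices have exactly one neighbour in $U$. Such a vertex, if it lies outside $\mathrm{supp}f$ and its neighbour is $i$, carries the value $v_i-v_i'\neq0$. By termination, each $i\in U$ has fewer than $2d/3$ of these. Hence $\mathrm{wt}(f)\ge d|U|/6\ge2|U|$. ∎

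The *redundancy* of a code is one minus its rate.

**Lemma 6.** There is an absolute $\delta_0>0$ such that the following explicit $\mathbb F_p$-linear codes exist for all large $M$, with $O(M)$-time encoding and decoding.

(a) For $0<\delta\le\delta_0$ and any prime $p$: a code in $\mathbb F_p^M$ of redundancy at most $\delta^{2/3}$ that corrects $\delta M$ errors.

(b) For $0<\eta\le\delta_0$, a suitable $b=b(\eta)$, any prime $p\ge b$ and any $\delta\ge0$: a code in $(\mathbb F_p^b)^M$ of redundancy at most $\delta+3\eta$ that decodes whenever $\#\text{erasures}+2\,\#\text{errors}\le\delta M$.

*Proof.* First take $\beta=\beta_0$ and $c_0=\min\{\beta_0^{4/3},1/m_0(\beta_0)\}$. For powers of two $\ell$ we define linear maps $F_\ell:\mathbb F_p^\ell\to\mathbb F_p^{4\ell}$ that correct $c_0\ell$ errors.

For $\ell<m_0(\beta_0)$ we have $c_0\ell<1$, so padding with zeros suffices. Otherwise use Spielman's recursion
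$$F_\ell(x)=(x,\ w,\ A_{2\ell}w),\qquad w=F_{\ell/2}(A_\ell x).$$
To decode, Lemma 5 reduces the number of errors in $w$ to at most $c_0\ell/2$. Recursion recovers $A_\ell x$. Then Lemma 5 with $f=0$ recovers $x$. Encoding and decoding take linear time.

(a) Now take $\beta=\delta^{2/3}/9$ and $m=\lfloor(1-8\beta)M\rfloor$, and let $\ell$ be the power of two in $[\beta M,2\beta M)$. Encode $x\in\mathbb F_p^m$ as $(x,F_\ell(A_mx))$, padded to length $M$. The redundancy is at most $9\beta$. The code corrects $\min\{\beta^{4/3}m,c_0\ell\}$ errors, which is at least $\delta M$ if $\delta_0$ is small.

(b) Take an explicit $b$-regular bipartite multigraph on $M+M$ vertices, with $b\ge1/\eta$, whose normalized second singular value $\lambda$ satisfies $\lambda^2\le\eta^{7/2}$. A fixed power of a constant-degree expander gives one.

Let $b'=\lfloor(1-\delta-\eta)b\rfloor$. If $b'\le0$, the zero code works. Otherwise encode with the code from (a) of length $b'M$, redundancy at most $\eta$ and error fraction $\eta^{3/2}$. Give $b'$ symbols to each left vertex, and encode them onto its $b$ edges with a Reed–Solomon code. The output symbols are the $b$-tuples seen at the right vertices. The rate is at least $(1-\eta)b'/b\ge1-\delta-3\eta$.

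Give a right vertex weight $0$, $1$ or $2$ according as it is correct, erased or wrong. These weights have mean at most $\delta$ and variance at most $1$. So at most $\lambda^2M/\eta^2\le\eta^{3/2}M$ left vertices see average weight above $\delta+\eta$. Reed–Solomon decoding succeeds at all other left vertices, and the code from (a) removes the remaining errors. ∎

A lattice containing $p\mathbb Z^N$ for a fixed $p$ cannot have vanishing error probability. The next lemma removes such short vectors at little cost in volume. It is a sparse cascade in the spirit of Construction D′ [22].

**Lemma 7.** Fix $0<\beta\le\beta_0$ and $B\ge1$. Let $K$ be the least odd integer with $K\ge2B\beta^{-4}$. For large $N$ there is an explicit lattice $\Gamma\subset\mathbb Z^N$ with
$$\log\det\Gamma\le2\beta N\log K$$
such that $x\in\Gamma$ can be recovered from $y=x+v$ in time $O(N)$ whenever
$$v\in\mathbb Z^N,\qquad\mathrm{wt}(v)\le\gamma N,\qquad\|v\|_1\le BN .$$

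*Proof.* Let $D$ be the largest integer with $\beta^{4D}N\ge1$, and let $m_j=\lceil\beta^jN\rceil$. For $j\le D$ we have $m_j\ge N^{3/4}$, so $A_{m_j}$ exists; pad it to $m_{j+1}$ rows. Define
$$S_j=A_{m_j}\cdots A_{m_0},\qquad\Gamma=\{x\in\mathbb Z^N:\ S_jx\equiv0\pmod{K^{j+1}}\ \text{ for }0\le j\le D\}.$$
Then
$$\log\det\Gamma\le\sum_{j\le D}(j+1)m_{j+1}\log K\le\frac{\beta N\log K}{(1-\beta)^2}+O(\log^2N)\le2\beta N\log K .$$

Write $v=\sum_{j\ge0}K^jv^{(j)}$ with digits in $(-K/2,K/2)$. A coordinate with nonzero $j$-th digit has absolute value greater than $K^j/2$. Hence
$$\mathrm{wt}(v^{(j)})\le2BN/K^j\le\beta^{4j}N\qquad(j\ge1).$$
In particular $v^{(j)}=0$ for $j>D$. Set $S_{-1}=I$. Each matrix $A_m$ multiplies weights by at most $1/\beta$, so
$$\mathrm{wt}(S_{i-1}v^{(j)})\le\beta^{4j-i}N\le\gamma m_i\qquad(j\ge1,\ 0\le i\le j).\tag{1}$$
For $j=0$, the bound $\mathrm{wt}(v^{(0)})\le\gamma m_0$ holds by assumption.

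Suppose the digits below $j$ are known, and put $y_j=y-\sum_{i<j}K^iv^{(i)}$. Then
$$S_jy_j\equiv K^jS_jv^{(j)}\pmod{K^{j+1}},$$
which gives $S_jv^{(j)}$ modulo $K$. By (1), we may apply Lemma 5 with $f=0$ to $A_{m_j},\dots,A_{m_0}$ in turn. This recovers $v^{(j)}$.

For the next stage, compute
$$S_{j+1}y_{j+1}=A_{m_{j+1}}\big(S_jy_j-K^jS_jv^{(j)}\big),$$
evaluating $S_jv^{(j)}$ sparsely. By (1), stage $j$ costs $O(m_j)$, so the total cost is $O(N)$. All syndromes can be kept modulo $K^{D+1}=N^{O(1)}$. ∎

**Proof of Theorem 4.** Take $\beta=\beta_0$ and $B=1$, so that $(\det\Gamma)^{1/N}=O(1)$. Round $x+z$ to an integer vector $x+v$. Then $|v_i|\le2|z_i|$ for every $i$. If $\|z\|_r\le\frac\gamma2N^{1/r}$, then
$$\mathrm{wt}(v)\le\|v\|_1\le\sum_i|v_i|^r\le\gamma N,$$
and Lemma 7 applies. ∎

## 3. Layered decoding

Fix constants $C,V,c>0$. We choose $\theta$ small in terms of these, then $n$ large, then $M$ large. In this section $o(1)$ refers to $n\to\infty$.

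### 3.1 The layers

Put
$$\nu=\sqrt{nV},\qquad T=\theta^{-1/2},\qquad h_*=nC-n^{1/4},$$
and choose a prime $p\in[n^2,2n^2]$. Let $h_1$ be any number with $|h_1+T\nu|\le\log p$. Define recursively
$$t_j=h_j/\nu,\qquad\Delta_j=b_j\log p,\qquad h_{j+1}=h_j+\Delta_j,$$
where the width $b_j$ and a margin $\mu_j$ are chosen as follows.

* If $t_j<T$, layer $j$ is **central**. Take $b_j=b(\theta^2)$ from Lemma 6(b), and $\mu_j=n^{1/3}$.
* Otherwise it is a **tail** layer. Take the largest integer $b_j$ with $h_{j+1}\le\min\{2h_j,h_*\}$, and $\mu_j=h_j/2$. If that integer is zero, stop and set $J=j-1$.

For large $n$ we have
$$J\le n,\qquad h_*-\log p<h_{J+1}\le h_*,\qquad n^{1/3}\le\mu_j\le nC .$$
Tail layers $j<J$ satisfy $t_{j+1}\ge\frac32t_j$. Layer $J$ is a tail layer, and $h_J\ge nC/3$.

### 3.2 Labels and regular inputs

Consider a channel with a countable input set $\mathcal X$ and output $Y$. One use of it will be one block of $n$ coordinates. Suppose we have a *score* $s(x,y)$, for which smaller values mean more plausible inputs, and a *label map*
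$$\Phi=(\Phi_0,\dots,\Phi_J):\mathcal X\to\mathbb F_p^{b_0}\times\dots\times\mathbb F_p^{b_J}=\mathbb F_p^k .$$
Here $b_0\ge0$ is arbitrary. Write $\Phi_{<j}=(\Phi_0,\dots,\Phi_{j-1})$.

When $x$ is sent, its $j$-th list is
$$\mathcal L_j=\{x'\in\mathcal X:\ \Phi_{<j}(x')=\Phi_{<j}(x),\ \ s(x',Y)\le h_j-\mu_j\}.$$
A member of the list other than $x$ is an *impostor*. Call $x$ **regular** if, when $x$ is sent:

* **(R1)** $\Pr[s(x,Y)>t\nu]\le Q(t)+n^{-1/5}$ for all real $t$;
* **(R2)** $\Pr[s(x,Y)>h]\le e^{-ch^2/n}$ for $0\le h\le nC$;
* **(R3)** $\Pr[\mathcal L_j\text{ contains an impostor}]\le e^{-\mu_j/2}$ for $1\le j\le J$.

**Proposition 8.** There are explicit linear codes $\mathcal C_j\subset(\mathbb F_p^{b_j})^M$, encodable in time $O(M)$, whose redundancies $\rho_j$ satisfy
$$G:=h_1+\sum_{j=1}^J\rho_j\Delta_j\le\big(\kappa\theta+O(\theta^{3/2})\big)\nu.\tag{2}$$
The implied constant depends only on $C,V,c$.

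Let $\mathcal C=\{0\}\times\mathcal C_1\times\dots\times\mathcal C_J\subset(\mathbb F_p^k)^M$. Suppose $x_1,\dots,x_M$ are sent over independent uses of the channel, at most $M/n^2$ of them are irregular, and $(\Phi(x_i)-u)_{i\le M}\in\mathcal C$ for a known $u\in\mathbb F_p^k$. Then, except with probability at most $2n\,e^{-\theta^2M/2}$:

1. a decoder recovers every label $\Phi(x_i)$;
2. the last list of block $i$ equals $\{x_i\}$ for all but $O(M/n)$ indices $i$.

If each list can be formed in time independent of $M$, decoding takes time $O(M)$.

*Proof.* The decoder knows $\Phi_0(x_i)=u_0$. At stage $j$ it forms the $j$-th list of each block, using the labels already recovered. A singleton list $\{x'\}$ supplies the symbol $\Phi_j(x')-u_j$, and any other list supplies an erasure. The decoder then decodes $\mathcal C_j$.

By considering the first stage that fails, it suffices to analyse the lists formed with the true labels. These lists are independent across blocks.

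If $X$ counts the occurrences among at most $M$ independent events, each of probability at most $q\le1$, then
$$\Pr\big[X>M\big(q+\theta\sqrt{q(1-q)}+\theta^2\big)\big]\le e^{-\theta^2M/2},\tag{3}$$
$$\Pr[X\ge\delta M]\le(eq/\delta)^{\delta M}.\tag{4}$$
Indeed, $X$ is dominated by a binomial variable. Inequality (3) is Bernstein's inequality, in the form that a deviation above $\sqrt{2w\,\mathrm{Var}}+w/3$ has probability at most $e^{-w}$. Inequality (4) is Chernoff's bound.

**Central layers.** Write $Q_j=Q(t_j)$. Since $\mu_j=o(\nu)$, (R1) shows that a regular input is absent from its own list with probability at most $Q_j+o(1)$, uniformly in $j$. By (3), the number of such absences is at most
$$M\big(Q_j+\theta\sqrt{Q_j(1-Q_j)}+2\theta^2\big),$$
except with probability $e^{-\theta^2M/2}$.

By (R3), a regular block has an impostor with probability at most $\theta^2/e^2$ once $n$ is large. By (4), at most $\theta^2M$ regular blocks have one, except with probability $e^{-\theta^2M}$. Also, at most $\theta^2M$ blocks are irregular.

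A block without an impostor is correct if its input is in its list, and is erased otherwise. Therefore $\#\text{erasures}+2\,\#\text{errors}\le\delta_jM$, where
$$\delta_j=Q_j+\theta\sqrt{Q_j(1-Q_j)}+6\theta^2 .$$
Choose $\mathcal C_j$ by Lemma 6(b) with $\delta=\delta_j$ and $\eta=\theta^2$.

The mesh $\Delta_j/\nu$ tends to zero, and $\int_{-T}^TQ=T$. Hence
$$\frac1\nu\Big(h_1+\sum_{\rm central}\rho_j\Delta_j\Big)\le-T+\int_{-T}^T\Big(Q+\theta\sqrt{Q(1-Q)}+9\theta^2\Big)dt+o(1)\le\kappa\theta+18\theta^{3/2}+o(1).\tag{5}$$

**Tail layers.** Put $c_1=\frac V4\min\{c,1/C\}$. By (R2), (R3) and $h_j\le nC$, a regular block fails to have the list $\{x_i\}$ with probability at most
$$e^{-ch_j^2/(4n)}+e^{-h_j/4}\le q_j:=2e^{-c_1t_j^2}.$$
Let $\delta_j'=\theta^2/(c_1t_j^2)$. Since $t_j\ge\theta^{-1/2}$, for small $\theta$ we have
$$eq_j/\delta_j'\le2ec_1t_j^6\,e^{-c_1t_j^2}\le e^{-c_1t_j^2/2}.$$
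By (4), at most $\delta_j'M$ regular blocks fail, except with probability $e^{-\theta^2M/2}$. Since $t_j^2=O(n)$, there are also at most $M/n^2\le\delta_j'M$ irregular blocks.

Let $\mathcal C_j$ consist of $b_j$ interleaved copies of the code from Lemma 6(a) with $\delta=2\delta_j'\le\delta_0$. Erasures are filled with zeros. The $t_j$ grow geometrically and $\Delta_j\le t_j\nu$, so
$$\frac1\nu\sum_{\rm tail}\rho_j\Delta_j\le\sum_{\rm tail}\Big(\frac{2\theta^2}{c_1t_j^2}\Big)^{2/3}t_j=O(\theta^{4/3}T^{-1/3})=O(\theta^{3/2}).\tag{6}$$

Adding (5) and (6) gives (2) for large $n$. There are at most $2J\le2n$ exceptional events. Assertion 2 holds because $h_J\ge nC/3$ gives $\delta_J'=O(1/n)$. ∎

The size of the code is
$$\log|\mathcal C|=M\sum_j(1-\rho_j)\Delta_j=M(h_{J+1}-G).\tag{7}$$

### 3.3 Choice of parameters

Given $a<\kappa^{-2}$, choose $\kappa<\kappa_1<\kappa_2<a^{-1/2}$. Fix $\theta$ so small that (2) gives $G\le\kappa_1\theta\nu$ for all large $n$. For a small gap $\varepsilon$, set
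$$n=\lceil\kappa_2^2\theta^2V/\varepsilon^2\rceil .$$
Then $G/n\le(\kappa_1/\kappa_2)\varepsilon$ and $n^{-2/3}\log n=o(\varepsilon)$. So for all small enough $\varepsilon$,
$$\frac Gn+O(n^{-2/3}\log n)\le\varepsilon,\qquad(1-n^{-2/3})\frac{\theta^2}{2n}>a\,\frac{\varepsilon^2}{2V}.\tag{8}$$
All inner objects below have size depending only on $n$. They are fixed tables, which can be found by exhaustive search independently of $N$.

## 4. Linear labels for Gaussian noise

We use random Construction A labels and MMSE scaling, as in [21]. Fix $\alpha\in(0,1]$ and $C>0$. Let
$$\mathcal X=n^{-1}\mathbb Z^n,\qquad Y=\alpha x+\sqrt\alpha\,Z,\qquad Z\sim\mathcal N(0,I_n),$$
$$V=\frac{\alpha(2-\alpha)}2,\qquad s(x,y)=\frac n2\log\frac{\|y-x\|^2}n .$$
Call $x$ *admissible* if $(1-\alpha)\|x\|^2\le n$. When $\alpha=1$, every point is admissible.

Let $\mathcal B(r)$ be the Euclidean ball of radius $r$, and put
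$$H=\log\big(n^n\,\mathrm{vol}\,\mathcal B(\sqrt n)\big)\le n\log n+\tfrac n2\log(2\pi e).$$
A grid cube of $\mathcal X$ has half-diagonal $1/(2\sqrt n)$, which is at most $r/n$ when $r\ge\sqrt n/2$. Comparing volumes, any ball of radius $\sqrt n\,e^{h/n}\ge\sqrt n/2$ contains
$$\text{between }\tfrac14e^{H+h}\text{ and }3e^{H+h}\text{ points of }\mathcal X.\tag{9}$$

Set $b_0=\lfloor(H-T\nu)/\log p\rfloor$ and $h_1=b_0\log p-H$. Then the target space of $\Phi_{<j}$ has exactly $e^{H+h_j}$ elements, and $p^k=e^{H+h_{J+1}}$. Choose
$$\Phi(x)=R\,(nx)\bmod p,$$
with $R$ uniformly random in $\mathbb F_p^{k\times n}$.

**Lemma 9.** There is $c=c(\alpha,C)>0$ such that, for large $n$, each admissible $x$ is regular with probability at least $1-4n\,e^{-n^{1/3}/2}$ over the choice of $R$.

*Proof.* Put $W=Y-x=-(1-\alpha)x+\sqrt\alpha Z$. Then $s(x,Y)\le(\|W\|^2-n)/2$. A noncentral chi-square variable increases stochastically with its noncentrality. So for admissible $x$, the score is stochastically dominated by
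$$\sum_{i=1}^n\tfrac12\Big(\big(\sqrt{1-\alpha}+\sqrt\alpha Z_i\big)^2-1\Big).$$
The summands are i.i.d., with mean $0$, variance $V$, and a finite moment generating function near $0$. The Berry–Esseen theorem gives (R1). Chernoff's bound gives (R2), with $c$ depending only on $\alpha$ and $C$.

For (R3), note that $R$ is independent of $Y$. By (9), at most $3e^{H+h_j-\mu_j}$ points $x'$ pass the score test of layer $j$. All of them lie within distance $e^C\sqrt n$ of $Y$. There are two cases for such a point $x'\ne x$.

* If $nx'\not\equiv nx\pmod p$, then $\Phi_{<j}(x')=\Phi_{<j}(x)$ with probability $e^{-H-h_j}$.
* Otherwise $\|x'-x\|\ge p/n\ge n$, which forces $\|W\|\ge n/2$. That event has probability $e^{-\Omega(n^2)}\le e^{-\mu_j}$.

The impostor probability of layer $j$, averaged over $R$, is therefore at most $4e^{-\mu_j}$. By Markov's inequality it exceeds $e^{-\mu_j/2}$ with probability at most $4e^{-\mu_j/2}$. Sum over $j$. ∎

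## 5. Proof of Theorem 1

Scale so that $\sigma=1$. Apply Section 4 with $\alpha=1$, so that $V=\frac12$, and with $C=1$.

Since $\Phi$ is a homomorphism and $Y=x+Z$, regularity does not depend on $x$. By Lemma 9 we can fix $\Phi$ for which every point is regular.

Split $x\in\mathbb R^N$ into $M=\lfloor N/n\rfloor$ blocks $x_i$ and fewer than $n$ leftover coordinates. Let $\Gamma$ be the lattice of Lemma 7 with $\beta=n^{-2/3}$ and $B=6n$. Define
$$\Lambda=\{x\in n^{-1}\Gamma:\ (\Phi(x_1),\dots,\Phi(x_M))\in\mathcal C\}.$$
This is a full-rank lattice given by explicit linear congruences. A basis can be computed in polynomial time by Hermite normal form.

**Volume.** The label condition has index at most $p^{kM}/|\mathcal C|=e^{M(H+G)}$, by (7). Hence
$$\frac1N\log\det\Lambda\le-\log n+\frac{H+G}n+O(n^{-2/3}\log n)\le\frac12\log(2\pi e)+\varepsilon,$$
where the last step uses (8).

**Decoding.** Given $y=x+z$, run the decoder of Proposition 8 with $u=0$. Each list is found by enumerating the grid points in a ball of bounded radius.

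Form an estimate $\hat x$ as follows. If the last list of a block is a singleton, use its member. On all other coordinates, round $y$ to $n^{-1}\mathbb Z$. In every case $\|\hat x-y\|\le e\sqrt N$.

We have $\|z\|\le3\sqrt N$ except with probability $e^{-N}$. Outside this event and the exceptional event of Proposition 8, the integer vector $v=n(\hat x-x)$ satisfies
$$\|v\|_1\le n\sqrt N\,\|\hat x-x\|\le6nN,\qquad\mathrm{wt}(v)\le O(N/n)+n\le n^{-8/9}N=\gamma N .$$
So Lemma 7 recovers $nx$ from $n\hat x$.

The total time is $O(N)$. The error probability is at most $2n\,e^{-\theta^2M/2}+e^{-N}$. By (8), this is at most $e^{-a\varepsilon^2N}$ for large $N$. ∎

## 6. Proof of Theorem 2

Let $\alpha=\mathsf{SNR}/(1+\mathsf{SNR})$, and scale so that $\sigma^2=1/\alpha$. Then $P=1/(1-\alpha)=e^{2C}$. Multiplying a received block by $\alpha$ gives the channel of Section 4, and $V=\alpha(2-\alpha)/2$ is the dispersion stated in Section 1.

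**Representatives.** Let $X=\{x\in\mathcal X:\|x\|^2\le(n-1)P\}$. Its points are admissible. By (9) and the bounds on $h_{J+1}$,
$$\tfrac18e^{n^{1/4}}\le|X|/p^k\le3p\,e^{n^{1/4}}.$$
Call a label *good* if it has a regular preimage in $X$, and *bad* otherwise.

The vectors $nx$, $x\in X$, are distinct modulo $p$. So for uniform $R$ and an independent uniform label $w$, the variables $\Phi(x)-w$ are uniform and pairwise independent. By Chebyshev's inequality, the expected fraction of labels with no preimage in $X$ is at most $p^k/|X|$.

By Lemma 9, the expected fraction of labels with an irregular preimage in $X$ is at most $4n\,e^{-n^{1/3}/2}|X|/p^k$.

For large $n$ these two bounds sum to less than $n^{-3}$. Fix $\Phi$ for which at most a fraction $n^{-3}$ of the labels are bad. Its image is a subgroup containing more than half of $\mathbb F_p^k$, so $\Phi$ is onto.

For a good label $w$, let $\phi(w)$ be a regular preimage in $X$. For a bad label, let $\phi(w)$ be any preimage with coordinates at most $p/(2n)\le n$ in absolute value. In that case $\|\phi(w)\|^2\le n^3$.

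**Encoding.** Put
$$M=\lfloor(1-n^{-2/3})N/n\rfloor,\qquad N'=N-nM\ge n^{-2/3}N .$$
Encode the message as $(w_1,\dots,w_M)\in\mathcal C$. By averaging, some $u\in\mathbb F_p^k$ makes at most $M/n^3$ of the labels $w_i+u$ bad. Find the first such $u$ by trying all of them. This takes time $O(N)$, because $p^k$ is a constant.

Send the blocks $x_i=\phi(w_i+u)$. Since $P>1$, their total energy is at most
$$M(n-1)P+(M/n^3)\,n^3\le MnP .$$

The last $N'$ coordinates carry $u$. Let $g_1,g_2,\dots$ run cyclically through $\mathbb F_p^k$. In position $l$ send $2\sqrt P\,\xi_l/p$, where $\xi_l$ is the integer with $\xi_l\equiv\langle g_l,u\rangle\pmod p$ and $|\xi_l|<p/2$. Each of these coordinates has energy at most $P$. This proves property 2.

By (7) and (8), the rate is
$$\frac MN(h_{J+1}-G)\ge C-\frac Gn-O(n^{-2/3})\ge C-\varepsilon .$$

**Lattice structure.** Let $L$ consist of all vectors $(x_1,\dots,x_M,\,2\sqrt P\,\xi/p)$, with $x_i\in\mathcal X$ and $\xi\in\mathbb Z^{N'}$, such that for some $u$
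$$\xi_l\equiv\langle g_l,u\rangle\pmod p\ \text{ for all }l,\qquad(\Phi(x_i)-u)_i\in\mathcal C .$$
Then $L$ is a full-rank lattice, and $\xi$ determines $u$ linearly. The map sending a point of $L$ to $(\Phi(x_i)-u)_i$ is a homomorphism onto $\mathcal C$. The encoder picks exactly one point from each coset of its kernel. This proves property 1.

**Decoding.** If $u\ne u'$, then $\langle g_l,u-u'\rangle$ is uniform on $\mathbb F_p$ over each full cycle. The two final segments therefore differ by at least $\sqrt P/2$ in at least $N'/3-O(1)$ coordinates. Nearest-neighbour decoding among the $p^k$ possibilities finds $u$ in time $O(N)$, with error probability
$$O(1)\cdot\exp(-\mathsf{SNR}\cdot N'/96).$$

Given $u$, Proposition 8 recovers the message in time $O(N)$, except with probability $2n\,e^{-\theta^2M/2}$.

Both bounds hold for every message. Per coordinate, the first exponent has order $n^{-2/3}$ and the second has order $n^{-1}$. So the second term dominates when $\varepsilon$ is small, and (8) gives property 4. ∎

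## 7. Proof of Theorem 3

Let $P_X$ be a capacity-achieving input distribution whose information density $\imath$ has variance $V$. In Section 3 take
$$b_0=0,\qquad h_1=-T\nu,\qquad\mathcal X=\mathbb F_p^k,\qquad\Phi=\text{identity}.$$
Draw independent words $\phi(x)\sim P_X^n$ for $x\in\mathcal X$. The input $x$ is transmitted as $\phi(x)$, and its score is
$$s(x,y)=nC-\imath(\phi(x);y).$$

Conditional on any input letter in the support of $P_X$, the information density is bounded and has mean $C$. Hoeffding's inequality therefore gives (R2).

With probability $1-O(e^{-2\sqrt n})$, all letter frequencies of $\phi(x)$ are within $n^{-1/4}$ of $P_X$. The score then has variance $nV(1+O(n^{-1/4}))$, and Berry–Esseen gives (R1).

For $x'\ne x$, the word $\phi(x')$ is independent of $Y$, so $\mathbb E\,e^{\imath(\phi(x');Y)}\le1$. By Markov's inequality, $x'$ passes the score test of layer $j$ with probability at most $e^{-nC+h_j-\mu_j}$. Only $e^{h_{J+1}-h_j}\le e^{nC-h_j}$ labels share the prefix $\Phi_{<j}(x)$. The average impostor probability is therefore at most $e^{-\mu_j}$. By Markov's inequality again, (R3) fails with probability at most $n\,e^{-n^{1/3}/2}$.

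Fix a table $\phi$ for which at most a fraction $n^{-3}$ of the labels are irregular. Choose $M$, $N'$ and the shift $u$ as in Section 6.

To send $u$, number the $p^k$ shifts in binary and use a repeated binary Hadamard code on two input letters with different output distributions. Distinct shifts give words differing in at least $N'/2-O(1)$ positions. By the Bhattacharyya bound, $u$ is decoded with error probability $O(1)\,e^{-c_2N'}$, where $c_2>0$ depends only on the channel.

The rate, running time and error bound now follow from Proposition 8, (7) and (8), exactly as in Section 6. ∎
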